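\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}

\title[Elementary Proofs for the Two-State Problem and a $T_3$ Structure]
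{On Elementary Proofs of Scaling Laws for Two-State Problems and for a
Singularly Perturbed $T_3$ Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give short proofs of the two scaling theorems of
Rai\c{t}\u{a}, R\"uland and Tissot \cite{RRT23}. For the divergence-free $T_3$
structure, we replace the bootstrap argument in Fourier space by one linear
inequality between the translation moduli of the phase indicator at two length
scales. It follows from the triangle inequality and a mollification, and it
yields the lower bound $C^{-1}\exp(-10|\log\epsilon|^{1/2})$, with no loss in
the power of the logarithm. The same mollification gives the $\epsilon^{2/3}$
lower bound for two compatible states. The upper bound for the $T_3$ structure
comes from a recursion for the minimal energy, and the one for two states from a
closed formula for a branched microstructure.
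\end{abstract}

\maketitle

\section{Introduction}

A differential inclusion may have few exact solutions and still have many
approximate ones. This is the basis of the variational theory of microstructure,
both for gradients \cite{BJ87,M99} and for fields satisfying other linear
differential constraints \cite{FM99,GN04,DPPR18}. Since the work of Kohn and
M\"uller \cite{KM94}, the complexity of approximate solutions has been measured
by adding a small surface energy and determining the scaling of the minimum.
Rai\c{t}\u{a}, R\"uland and Tissot \cite{RRT23} obtained such scaling laws for
the \emph{two-state problem for general operators} and for a \emph{$T_3$
structure for the divergence operator}. Here we prove both of their theorems by
elementary means, the second in a stronger form.

\subsection{Formulation of the two-state problem and its scaling}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $k\ge1$ and matrices
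$M_\alpha\in\R^{m\times n}$, consider the operator and its symbol
\[
\A(D)=\sum_{|\alpha|=k}M_\alpha\p^\alpha,\qquad
\sA(\xi)=\sum_{|\alpha|=k}M_\alpha\xi^\alpha,
\]
and put $\Lambda_\A:=\bigcup_{|\xi|=1}\ker\sA(\xi)$ and
$I_\A:=\bigcap_{|\alpha|=k}\ker M_\alpha$. The admissible fields with exterior
datum $F\in\R^n$ are
\[
\D_F:=\{u\in L^2_{loc}(\R^d;\R^n):\ \A(D)u=0\text{ in }\R^d,\
u=F\text{ in }\R^d\setminus\overline\Omega\}.
\]
For a finite set of states $\K\subset\R^n$ and a phase indicator
$\chi:\Omega\to\K$ we set
\[
E_{el}(u,\chi):=\int_\Omega|u-\chi|^2dx,\qquad
E_{surf}(\chi):=\int_\Omega|\nabla\chi|,\qquad
E_\epsilon:=E_{el}+\epsilon E_{surf},
\]
and we denote the minimal energy by
\[
\E(F,\epsilon):=\inf_{\chi\in BV(\Omega;\K)}\ \inf_{u\in\D_F}E_\epsilon(u,\chi).
\]
The first result is \cite[Theorem 1]{RRT23}.

\begin{thm}\label{thm:two}
Let $\K=\{A,B\}$, $\lambda\in(0,1)$ and $F_\lambda=\lambda A+(1-\lambda)B$.
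\begin{itemize}
\item[(i)] \emph{Incompatible case.} If $B-A\notin\Lambda_\A$, there is
$c=c(\A(D),A,B)>0$ such that
\[
E_{el}(u,\chi)\ge c\min\{\lambda,1-\lambda\}^2|\Omega|
\quad\text{for all }u\in\D_{F_\lambda},\ \chi\in L^2(\Omega;\K).
\]
\item[(ii)] \emph{Compatible case.} If $k=1$ and
$B-A\in\Lambda_\A\setminus I_\A$, there are $c,\epsilon_0>0$, depending on
$\A(D),A,B,\Omega,\lambda$, such that
\[
\E(F_\lambda,\epsilon)\ge c\,\epsilon^{2/3}
\quad\text{for }\epsilon\in(0,\epsilon_0).
\]
If, in addition, $\A(D)$ is the row-wise divergence of
$\R^{m\times d}$-valued fields and $\Omega=(0,1)^d$, then
$\E(F_\lambda,\epsilon)\le C(A,B)\,\epsilon^{2/3}$ for all $\epsilon>0$.
\item[(iii)] \emph{Super-compatible case.} If $B-A\in I_\A$, then
$\E(F_\lambda,\epsilon)=0$ for all $\epsilon>0$.
\end{itemize}
\end{thm}

Parts (i) and (iii) take a few lines, and we argue essentially as in
\cite{RRT23}. For the lower bound in (ii) we interpolate between $BV$ and a
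negative norm. This principle goes back to \cite{KM94}, and carrying it out by
mollification is standard, see for instance \cite{KO02}.

The upper bound in (ii) relies on the branching mechanism of \cite{KM94}. In
\cite{RRT23} it is assembled from unit cells, a cut-off layer and a splitting of
the cube, for laminates normal to a coordinate axis. Constructions in general
domains, for linear elasticity, are given in \cite{CM26}. We obtain the whole
microstructure at once, for any normal, as a minimum of finitely many explicit
functions.

\subsection{Quantitative rigidity of the $T_3$ structure}

Now let $\Omega=(0,1)^3$, let $\A(D)=\di$ act row-wise on
$\R^{3\times3}$-valued fields, and let $\K=\{A_1,A_2,A_3\}$ with
\begin{equation}\label{eq:wells}
A_1=0,\qquad A_2=\diag(-\tfrac12,\tfrac23,3),\qquad A_3=\diag(1,1,1).
\end{equation}
This inclusion is rigid for exact solutions and flexible for approximate ones
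\cite{GN04,PP04}. The flexibility comes from the auxiliary matrices
\[
S_1=\diag(0,\tfrac23,2),\qquad S_2=\diag(\tfrac12,\tfrac23,1),\qquad
S_3=\diag(0,\tfrac13,1),
\]
which satisfy, with indices modulo three,
\begin{equation}\label{eq:T3}
(A_i-S_i)e_i=0,\qquad S_{i-1}=\tfrac12(A_i+S_i).
\end{equation}
By a theorem of Palombaro and Smyshlyaev \cite[Theorem 2]{PS09}, the
$\di$-quasiconvex hull of $\K$ is
\begin{equation}\label{eq:hull}
\K^{qc}=\operatorname{conv}\{S_1,S_2,S_3\}\cup[A_1,S_1]\cup[A_2,S_2]\cup[A_3,S_3].
\end{equation}
As in \cite{RRT23}, this serves only to list the data $F$ for which an upper
bound has to be constructed.

\begin{thm}\label{thm:T3}
In this setting, for every $F\in\K^{qc}\setminus\K$ there are $c>0$ and $C>1$
such that for all $\epsilon\in(0,1)$
\[
C^{-1}\exp\big(-10|\log\epsilon|^{\frac12}\big)\le\E(F,\epsilon)
\le C\exp\big(-c|\log\epsilon|^{\frac12}\big).
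\]
\end{thm}

This contains \cite[Theorem 2]{RRT23}, where the lower bound is
$C^{-1}\exp(-c_\nu|\log\epsilon|^{\frac12+\nu})$ for $\nu\in(0,\frac12)$ and
small $\epsilon$. As there, the lower bound follows from a rigidity estimate on
the torus $\T^3=\R^3/\Z^3$. We write $E^{per}_\epsilon$ for the energy with both
integrals taken over $\T^3$, and $\langle\cdot\rangle$ for the mean value.

\begin{prop}\label{prop:rig}
There is an absolute constant $C$ such that for all $\epsilon\in(0,1)$, all
$\chi\in BV(\T^3;\K)$ and all divergence-free $u\in L^2(\T^3;\R^{3\times3})$
\[
\|\chi-\langle\chi\rangle\|_{L^2(\T^3)}^2
\le C\exp\big(10|\log\epsilon|^{\frac12}\big)E_\epsilon^{per}(u,\chi).
\]
\end{prop}

Since the left hand side is bounded, taking square roots also gives
\cite[Proposition 1.2]{RRT23}.

Let us compare our argument with earlier ones. Two of its ideas are due to
R\"uland and Tribuzio \cite{RT22}, who treated the Tartar square: to exploit that
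each diagonal entry of $\chi$ determines the others, and to do so repeatedly
along a sequence of scales. In \cite{RT22,RRT23} the entries are written as
polynomials of one another and localized to cones in Fourier space. This requires
the Marcinkiewicz multiplier theorem and a commutator estimate, and the latter
causes the loss $\nu$.

The closest work is that of Machill \cite{Ma26}. He removes the loss for the
Tartar square and points out that his method is relevant to other $T_N$
structures, so we claim no priority for the power $\frac12$. His recursion is
linear, as is ours. It is derived in Fourier space from the polynomial relations,
a passage from cones to stripes, and $L^\infty$ bounds for de la Vall\'ee Poussin
means. Real-space lower bounds for laminates of second order, based on selecting
suitable rectangles, can be found in \cite{HMR26}.

Our simplification is to compare the diagonal entries of the \emph{differences}
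$\chi(x+h)-\chi(x)$. A frequency truncation of $\chi$ no longer takes values in
$\K$, so the relations between its entries have to be recovered by estimates. A
difference takes values in the finite set $\K-\K$, where all diagonal entries are
comparable in size. Neither polynomials nor the Fourier transform are then
needed. The same few lines also give the lower bound of \cite{Ma26}, see
Remark~\ref{rmk:tartar}.

The upper bound uses the infinite order laminate of \cite{GN04}, stopped after
about $|\log\epsilon|^{1/2}$ steps as in \cite{W97,C99,RT22,RRT23}. We fill the
layers with rescaled cubes, so that only a single lamination has to be estimated.

\subsection{Outline of the article}

Section~\ref{sec:not} contains the notation and two short lemmas, one for the
lower and one for the upper bounds. Section~\ref{sec:two} treats the two-state
problem, with the branching construction deferred to Appendix~\ref{sec:branch}.
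Section~\ref{sec:T3} proves Theorem~\ref{thm:T3} and
Proposition~\ref{prop:rig}, and does not depend on Section~\ref{sec:two}.

\section{Notation and Two Auxiliary Results}\label{sec:not}

Apart from \eqref{eq:hull}, we use only textbook facts; for those on $BV$
functions see \cite{AFP00}. Our conventions are as follows.

\begin{itemize}
\item Vectors and matrices carry the Euclidean norm. The space $X$ is $\R^d$ or
$\T^d$, and $\|\cdot\|$ is the norm of $L^2(X)$. Constants $C$ may change from
line to line.
\item We write $\tau_hf:=f(\cdot+h)$ and define the \emph{translation modulus}
\[
\omega_f(\ell):=\sup_{|h|\le\ell}\|\tau_hf-f\|.
\]
For bounded $f\in BV(X)$, whose range has diameter $\osc f$, the standard
estimate $\|\tau_hf-f\|_{L^1}\le|h|\int_X|\nabla f|$ gives
\begin{equation}\label{eq:BV}
\omega_f(\ell)^2\le(\osc f)\,\ell\int_X|\nabla f|.
\end{equation}
\item We set $\delta(x):=\dist(x,\R^d\setminus\Omega)$.
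\item Given $\lambda\in(0,1)$ and $\ell>0$, the \emph{sawtooth} $s_\ell$ is the
$\ell$-periodic function equal to $\min\{(1-\lambda)t,\lambda(\ell-t)\}$ for
$t\in[0,\ell]$. It satisfies $0\le s_\ell\le\ell/4$. Its slope is $1-\lambda$ on
$(0,\lambda\ell)$ and $-\lambda$ on $(\lambda\ell,\ell)$.
\end{itemize}

The first lemma controls a long translation in one direction by short
translations in all directions.

\begin{lem}\label{lem:shift}
Let $f\in L^2(X)$ and $g\in L^2(X;\R^d)$ satisfy $\p_bf=\di g$ in
distributions, where $b$ is a unit vector. Then for all $t\in\R$ and $\ell>0$
\[
\|\tau_{tb}f-f\|\le2\omega_f(\ell)+C(d)\frac{|t|}{\ell}\|g\|.
\]
\end{lem}

\begin{proof}
Fix a smooth probability density $\rho$ supported in the unit ball, and let
$\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ and $f_\ell=\rho_\ell*f$. Then
$\p_bf_\ell=\sum_j\p_j\rho_\ell*g_j$. By Minkowski's inequality,
$\|f-f_\ell\|\le\omega_f(\ell)$ and
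$\|\p_bf_\ell\|\le\ell^{-1}\|\nabla\rho\|_{L^1}\|g\|$. The claim follows from
$\|\tau_{tb}f-f\|\le2\|f-f_\ell\|+|t|\,\|\p_bf_\ell\|$.
\end{proof}

The second lemma produces divergence-free fields from scalar functions. It is a
coordinate-free version of the formula used in the cut-off layer of
\cite[Appendix A]{RRT23}.

\begin{lem}\label{lem:pot}
Let $\A(D)=\di$. Let $G,H\in\R^{m\times d}$ and suppose that $W:=G-H$ satisfies
$W\zeta=0$ for a unit vector $\zeta$. For $F=\lambda G+(1-\lambda)H$ define the
affine map
\[
U(q):=F+(q\cdot\zeta)W-(Wq)\otimes\zeta,\qquad q\in\R^d.
\]
Then $U((1-\lambda)\zeta)=G$ and $U(-\lambda\zeta)=H$. Moreover,
$U(\nabla\varphi)\in\D_F$ for every Lipschitz function $\varphi:\R^d\to\R$ which
vanishes outside $\Omega$.
\end{lem}

\begin{proof}
We have $U(t\zeta)=F+tW$ for all $t\in\R$, and
$\di U(\nabla\varphi)=W\nabla\p_\zeta\varphi-\p_\zeta(W\nabla\varphi)=0$ in
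distributions.
\end{proof}

\section{Quantitative Results for Two States}\label{sec:two}

\subsection{An identity for the elastic error}

In cases (i) and (ii) of Theorem~\ref{thm:two} we have $a:=A-B\ne0$. Given
$u\in\D_{F_\lambda}$ and $\chi$, let $f$ equal $1-\lambda$ on $\{\chi=A\}$,
$-\lambda$ on $\{\chi=B\}$ and $0$ outside $\Omega$. Let $r$ equal $\chi-u$ in
$\Omega$ and $0$ outside. Then $fa-r=u-F_\lambda$ almost everywhere in $\R^d$.
Hence, with $X=\R^d$,
\begin{equation}\label{eq:error}
\A(D)(fa)=\A(D)r,\qquad \|r\|^2=E_{el}(u,\chi),\qquad
\|f\|^2\ge\min\{\lambda,1-\lambda\}^2|\Omega|.
\end{equation}

\subsection{The incompatible case}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Taking Fourier transforms in \eqref{eq:error} gives
$\hat f(\xi)\sA(\xi)a=\sA(\xi)\hat r(\xi)$. By homogeneity, almost everywhere
\[
|\hat f|\,\min_{|\xi|=1}|\sA(\xi)a|\le|\hat r|\,\max_{|\xi|=1}|\sA(\xi)|.
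\]
The minimum is positive because $a\notin\Lambda_\A$. Plancherel's theorem and
\eqref{eq:error} give the claim.
\end{proof}

\subsection{The compatible case}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}(ii)]
Write $\A(D)=\sum_jM_j\p_j$. As $a\notin I_\A$, some $M_ja$ is nonzero, so we can
choose $y\in\R^m$ such that $b:=(y\cdot M_ja)_{j=1}^d$ is a unit vector. By
\eqref{eq:error}, $\p_bf=\di g$ with $g_j:=y\cdot M_jr$.

For $t=2\diam\Omega$, the functions $f$ and $\tau_{tb}f$ have disjoint supports.
Moreover, $\int_{\R^d}|\nabla f|\le|a|^{-1}E_{surf}(\chi)+\Per(\Omega)$. Thus
Lemma~\ref{lem:shift} and \eqref{eq:BV} yield
\[
2\|f\|^2=\|\tau_{tb}f-f\|^2
\le C\big(\ell E_{surf}(\chi)+\ell+\ell^{-2}E_{el}(u,\chi)\big).
\]
For $\ell=\epsilon^{1/3}$ the right hand side is
$C(\epsilon^{-2/3}E_\epsilon(u,\chi)+\epsilon^{1/3})$. The left hand side is
bounded below by \eqref{eq:error}, and absorbs $C\epsilon^{1/3}$ for small
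$\epsilon$.
\end{proof}

\subsection{The super-compatible case}

\begin{proof}[Proof of Theorem~\ref{thm:two}(iii)]
Take $\chi\equiv A$ and $u=F_\lambda+(1-\lambda)(A-B)\mathbf 1_\Omega$. Every
$M_\alpha$ annihilates $A-B$, so $u\in\D_{F_\lambda}$. Both energies vanish.
\end{proof}

\section{Quantitative Rigidity of the $T_3$ Structure}\label{sec:T3}

In this section $\Omega=(0,1)^3$, $\A(D)=\di$, and $\K$ is given by
\eqref{eq:wells}.

\subsection{The upper bound -- a recursion for the minimal energy}

We first estimate the cost of one lamination.

\begin{lem}\label{lem:lam}
Let $G,H\in\R^{3\times3}$ satisfy $(G-H)e_i=0$ for some $i$, and let
$F=\lambda G+(1-\lambda)H$ with $\lambda\in(0,1)$. There is $C=C(G,H)$ such that
for all integers $N\ge1$ and all $\epsilon>0$
\[
\E(F,\epsilon)\le\lambda\,\E(G,N^2\epsilon)+(1-\lambda)\,\E(H,N^2\epsilon)
+C\big(N^{-1}+N^2\epsilon\big).
\]
\end{lem}

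\begin{proof}
Lemma~\ref{lem:pot} with $\zeta=e_i$ and
$\varphi(x)=\min\{s_{1/N}(x_i),\delta(x)\}$ gives a field $u_0\in\D_F$ with
$|u_0|\le C$. Divide $\Omega$ into open cubes of side $N^{-2}$. Call a cube
\emph{bad} if it meets $\{\delta\le1/N\}$ or one of the at most $2N$ planes on
which $s_{1/N}(x_i)$ has a kink in $\Omega$. The bad cubes have total volume at
most $C/N$. On them we take $u=u_0$ and $\chi=A_1$.

On each remaining cube, $\nabla\varphi\equiv(1-\lambda)e_i$ and $u_0\equiv G$, or
$\nabla\varphi\equiv-\lambda e_i$ and $u_0\equiv H$. These two families have
total volume at most $\lambda$ and $1-\lambda$, respectively. Take any
$u_G\in\D_G$ and $\chi_G\in BV(\Omega;\K)$. On each cube $Q=z+N^{-2}\Omega$ of
the first family, set
\[
(u,\chi)(x):=(u_G,\chi_G)\big(N^2(x-z)\big).
\]
This adds to $u_0$ the field $(u_G-G)(N^2(\cdot-z))$, which is divergence-free in
$\R^3$ and vanishes outside $\overline Q$. By scaling, the energy inside $Q$ is
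$|Q|\,E_{N^2\epsilon}(u_G,\chi_G)$. We treat the second family in the same way,
and obtain $u\in\D_F$.

The faces of the grid have area at most $3N^2$ in $\Omega$, so the jumps of
$\chi$ across them cost at most $CN^2\epsilon$. Summing and taking the infimum
over $(u_G,\chi_G)$ and $(u_H,\chi_H)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:T3}]
Let $\mathcal G$ be the set of matrices $F$ for which there are $c,C>0$ with
$\E(F,\epsilon)\le C\exp(-c|\log\epsilon|^{1/2})$ for all $\epsilon\in(0,1)$.
Since $\E(A_i,\epsilon)=0$, we have $\K\subset\mathcal G$.

\emph{Step 1: The auxiliary matrices.}
Let $\sigma(\epsilon):=\max_i\E(S_i,\epsilon)$. Constant competitors show that
$\sigma$ is bounded on $(0,\infty)$. By \eqref{eq:T3} and Lemma~\ref{lem:lam},
\[
\sigma(\epsilon)\le\tfrac12\sigma(N^2\epsilon)+C(N^{-1}+N^2\epsilon).
\]
Applying this $J\ge0$ times gives
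$\sigma(\epsilon)\le C(2^{-J}+N^{-1}+N^{2J}\epsilon)$, with $C$ independent of
$J$ and $N$. Choose $J=\lfloor\frac12|\log\epsilon|^{1/2}\rfloor$ and $N=2^J$.
Then $N^{2J}=2^{2J^2}\le\epsilon^{-1/2}$, so
$\sigma(\epsilon)\le C(2^{-J}+\epsilon^{1/2})$. Hence
$S_1,S_2,S_3\in\mathcal G$.

\emph{Step 2: General data.}
If $G,H\in\mathcal G$ and $(G-H)e_i=0$, then $[G,H]\subset\mathcal G$. This
follows from Lemma~\ref{lem:lam} with $N=\lfloor\epsilon^{-1/4}\rfloor$, for which
$N^{-1}\le2\epsilon^{1/4}$ and $N^2\epsilon\le\epsilon^{1/2}$. By \eqref{eq:T3},
$\mathcal G$ therefore contains the segments $[A_i,S_i]$, and these contain the
sides $[S_{i-1},S_i]$ of the triangle in \eqref{eq:hull}. Every interior point of
the triangle lies on a chord parallel to $S_1-S_3$, and $(S_1-S_3)e_1=0$. Thus
$\K^{qc}\subset\mathcal G$.
\end{proof}

\subsection{Proof of the lower bound}

From now on $X=\T^3$.

\subsubsection{The stress-free argument}

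Up to sign, the nonzero elements of $\K-\K$ are
\[
\diag(1,1,1),\qquad\diag(-\tfrac12,\tfrac23,3),\qquad
\diag(-\tfrac32,-\tfrac13,2).
\]
None of their diagonal entries vanishes, and by inspection
\begin{equation}\label{eq:compare}
|Y|\le8|Y_{ii}|\qquad\text{for all }Y\in\K-\K\text{ and }i\in\{1,2,3\}.
\end{equation}
If $\chi:\T^3\to\K$ is divergence-free, then $\p_i\chi_{ii}=0$, so $\chi_{ii}$ is
invariant under translations along $e_i$. By \eqref{eq:compare}, so is $\chi$. As
this holds for each $i$, the map $\chi$ is constant.

\subsubsection{Comparison argument in real space}

Lemma~\ref{lem:shift} makes this reasoning quantitative.

\begin{lem}\label{lem:two-scale}
Let $\chi\in L^2(\T^3;\K)$, and let $u\in L^2(\T^3;\R^{3\times3})$ be
divergence-free. Then for all $L,\ell>0$, with an absolute constant $C$,
\[
\omega_\chi(L)\le48\,\omega_\chi(\ell)+C\frac L\ell\|u-\chi\|.
\]
\end{lem}

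\begin{proof}
For $|h|\le L$, translating in one coordinate at a time and using
\eqref{eq:compare} pointwise, we get
\[
\|\tau_h\chi-\chi\|\le\sum_{i=1}^3\|\tau_{h_ie_i}\chi-\chi\|
\le8\sum_{i=1}^3\|\tau_{h_ie_i}\chi_{ii}-\chi_{ii}\|.
\]
Since $\chi$ is diagonal and $\di u=0$, the derivative $\p_i\chi_{ii}$ is the
divergence of the $i$-th row of $\chi-u$. By Lemma~\ref{lem:shift}, each term of
the last sum is at most $2\omega_\chi(\ell)+CL\ell^{-1}\|u-\chi\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rig}]
Let $J:=\lceil|\log\epsilon|^{1/2}\rceil$. We apply Lemma~\ref{lem:two-scale}
along the scales $1,\epsilon^{1/J},\epsilon^{2/J},\dots,\epsilon$, and then
\eqref{eq:BV} at the last scale:
\[
\omega_\chi(1)\le48^J\big(\omega_\chi(\epsilon)+C\epsilon^{-1/J}\|u-\chi\|\big)
\le C\,48^J\epsilon^{-1/J}E^{per}_\epsilon(u,\chi)^{\frac12}.
\]
Since $\log48<4$, we have
$48^J\epsilon^{-1/J}\le48\exp(5|\log\epsilon|^{1/2})$. Finally,
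$\langle\chi\rangle$ is the average of $\tau_h\chi$ over
$h\in[-\frac12,\frac12]^3$, so $\|\chi-\langle\chi\rangle\|\le\omega_\chi(1)$.
\end{proof}

\subsubsection{Reduction to the periodic setting and conclusion}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:T3}]
Let $u\in\D_F$ and $\chi\in BV(\Omega;\K)$. The field $w=u-F$ is divergence-free
in $\R^3$ and supported in $\overline\Omega$. Testing with functions equal to
$x_j$ near $\overline\Omega$ shows that $\int w=0$. Hence the periodic extension
$\tilde u=F+\sum_{z\in\Z^3}\tau_zw$ of $u|_\Omega$ is divergence-free and has mean
$F$. The periodic extension $\tilde\chi$ of $\chi$ has additional jumps only on
the faces of the cube, so
$E^{per}_\epsilon(\tilde u,\tilde\chi)\le E_\epsilon(u,\chi)+C\epsilon$. By
Proposition~\ref{prop:rig},
\begin{align*}
\dist^2(F,\K)\le\|\tilde\chi-F\|^2
&=\|\tilde\chi-\langle\tilde\chi\rangle\|^2+|\langle\tilde\chi-\tilde u\rangle|^2\\
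&\le C\exp\big(10|\log\epsilon|^{\frac12}\big)\big(E_\epsilon(u,\chi)+\epsilon\big).
\end{align*}
As $F\notin\K$ and $\epsilon\exp(10|\log\epsilon|^{1/2})\to0$, this proves the
bound for all $\epsilon$ up to some $\epsilon_0(F)\in(0,1)$. For larger
$\epsilon$ it follows, after enlarging $C$, from
$\E(F,\epsilon)\ge\E(F,\epsilon_0)>0$.
\end{proof}

\begin{rmk}[Other exponents and the Tartar square]\label{rmk:tartar}
The argument applies to $L^p$-based elastic energies for every $p\in[1,\infty)$.
Indeed, Lemma~\ref{lem:shift} holds in $L^p$ with the same proof, and
\eqref{eq:BV} becomes $\omega_f(\ell)^p\le(\osc f)^{p-1}\ell\int_X|\nabla f|$.

It also applies to the Tartar square $\K=\{\pm\diag(1,3),\pm\diag(3,-1)\}$ and to
periodic gradients $\nabla v$ on $\T^2$ with mean $F\notin\K$. Here
\eqref{eq:compare} holds with $\sqrt{10}$ in place of $8$, and
$r=\chi-\nabla v$ satisfies
\[
\p_2\chi_{11}=\p_2r_{11}-\p_1r_{12},\qquad
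\p_1\chi_{22}=\p_1r_{22}-\p_2r_{21}.
\]
So Lemma~\ref{lem:two-scale} holds with $R=4\sqrt{10}$ in place of $48$. Choosing
$J=\lceil(|\log\epsilon|/\log R)^{1/2}\rceil$ and noting that
$2\sqrt{\log R}<3.2$, we obtain for $\epsilon\in(0,1)$
\[
\int_{\T^2}|\nabla v-\chi|^p\,dx+\epsilon\int_{\T^2}|\nabla\chi|
\ge c(p)\dist^p(F,\K)\exp\big(-3.2\,p\,|\log\epsilon|^{\frac12}\big).
\]
This recovers \cite[Theorem 1.1]{Ma26}, including its bound on the constant in
the exponent, and extends it from $p\ge2$ to $p\ge1$.
\end{rmk}

\appendix

\section{Branching by a minimum formula}\label{sec:branch}

Truncating a sawtooth by the distance to the boundary, as in
Lemma~\ref{lem:lam}, is a classical way of attaining boundary data, see for
instance \cite{C91}. To obtain branching, we take the minimum over a whole family
of sawteeth, adding larger multiples of the distance to the finer ones.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:two}(ii)]
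For $\epsilon\ge1$ it suffices to take $u\equiv F_\lambda$ and $\chi\equiv A$, so
let $\epsilon<1$. Choose a unit vector $\zeta$ with $(A-B)\zeta=0$, and let $U$ be
the map of Lemma~\ref{lem:pot} for $G=A$ and $H=B$. It sends
$P:=\{(1-\lambda)\zeta,-\lambda\zeta\}$ onto $\{A,B\}$.

Let $J\ge1$ be the least integer with $8^J\epsilon\ge1$, so that
$2^J\le2\epsilon^{-1/3}$. For $0\le j\le J$ put $\ell_j:=4^j\epsilon$ and
$h_j:=2\cdot8^j\epsilon$, and define
\[
\varphi:=\min_{0\le j\le J}\psi_j,\qquad \psi_0:=\delta,\qquad
\psi_j(x):=s_{\ell_j}(x\cdot\zeta)+2^{-j}\delta(x)\quad(1\le j\le J).
\]
In the cube, $\delta(x)=\min_i\min\{x_i,1-x_i\}$ is concave and piecewise affine.
The function $\varphi$ is $2$-Lipschitz, vanishes outside $\Omega$, and is affine
on each cell of a finite polyhedral partition of $\Omega$. Since $h_j\le16$, the
$2h_j$-neighbourhood of $\p\Omega$ has volume at most $C(d)h_j$.

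\emph{Step 1: Elastic energy.}
We claim that
\begin{equation}\label{eq:layer}
\Omega_j:=\{x\in\Omega:\varphi(x)=\psi_j(x)\}\subset\{\delta\le h_j\}.
\end{equation}
For $j=J$ this holds because $h_J\ge2$. For $j<J$ it follows from the inequalities
$2^{-j}\delta\le\psi_j\le\psi_{j+1}\le\ell_j+2^{-j-1}\delta$ on $\Omega_j$.

Almost everywhere in $\Omega_j$ we have $\nabla\varphi=\nabla\psi_j$, and hence
$\dist(\nabla\varphi,P)\le2^{1-j}$. Therefore
\begin{equation}\label{eq:br-el}
\int_\Omega\dist^2(\nabla\varphi,P)\,dx\le C\sum_{j=0}^J4^{-j}h_j
\le C\,2^J\epsilon\le C\epsilon^{2/3}.
\end{equation}

\emph{Step 2: Second derivatives.}
As $\varphi$ is continuous and piecewise affine,
\[
\nabla^2\varphi=\sum_\Gamma c_\Gamma\,\nu_\Gamma\otimes\nu_\Gamma\,\Hd|_\Gamma
\quad\text{in }\R^d,\qquad|c_\Gamma|\le4,
\]
where $\Gamma$ runs through the facets of the partition, including those in
$\p\Omega$, and $\nu_\Gamma$ is a unit normal. Since $\varphi$ has compact
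support, the measure $\Delta\varphi$ has total mass
$\sum_\Gamma c_\Gamma\Hd(\Gamma)=0$. It thus suffices to count the convex folds:
\[
\int_{\R^d}|\nabla^2\varphi|=2\sum_{c_\Gamma>0}c_\Gamma\Hd(\Gamma)
\le8\sum_{c_\Gamma>0}\Hd(\Gamma).
\]

Let $x\in\Omega_j$ lie in the relative interior of a facet with $c_\Gamma>0$. The
function $\psi_j$ touches $\varphi$ from above at $x$, where $\varphi$ has a
convex fold, so $\psi_j$ cannot be concave near $x$. This forces $j\ge1$ and
$x\cdot\zeta\in\ell_j\Z$. By \eqref{eq:layer}, $x$ belongs to
\[
Z_j:=\{y\in\Omega:\ \delta(y)\le h_j,\ y\cdot\zeta\in\ell_j\Z\}.
\]
The set $Z_j+[0,\ell_j)\zeta$ has volume $\ell_j\Hd(Z_j)$ and lies within distance
$h_j+\ell_j\le2h_j$ of $\p\Omega$. Hence $\Hd(Z_j)\le Ch_j/\ell_j\le C\,2^j$, and
\begin{equation}\label{eq:br-surf}
\int_{\R^d}|\nabla^2\varphi|\le8\Big(\Hd(\p\Omega)+\sum_{j=1}^J\Hd(Z_j)\Big)
\le C\,2^J\le C\epsilon^{-1/3}.
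\end{equation}

\emph{Step 3: The phase indicator.}
By the coarea formula there is $\theta\in(\frac13,\frac23)$ such that
$V:=\{x\in\Omega:\p_\zeta\varphi(x)+\lambda>\theta\}$ satisfies
$\Per(V;\Omega)\le3\int_\Omega|\nabla^2\varphi|$. Let $q:=(1-\lambda)\zeta$ in $V$
and $q:=-\lambda\zeta$ in $\Omega\setminus V$. The point of $P$ other than $q(x)$
has distance at least $\frac13$ from $\nabla\varphi(x)$ and distance $1$ from
$q(x)$. Thus $|\nabla\varphi-q|\le4\dist(\nabla\varphi,P)$.

Set $u:=U(\nabla\varphi)\in\D_{F_\lambda}$ and
$\chi:=U(q)\in BV(\Omega;\{A,B\})$. Since $U$ is affine, \eqref{eq:br-el} and
\eqref{eq:br-surf} give
\[
E_\epsilon(u,\chi)\le C\int_\Omega\dist^2(\nabla\varphi,P)\,dx
+\epsilon|A-B|\Per(V;\Omega)\le C\epsilon^{2/3}.\qedhere
\]
\end{proof}

\end{document}
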